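\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
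\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local limit theorem without irreducibility]{Local limit theorem for the norm of products of random matrices without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for $\log\|g_n\cdots g_1\|$, where the $g_i$ are independent and identically distributed invertible matrices with a finite second moment. We assume neither irreducibility, nor proximality, nor simplicity of the first Lyapunov exponent. The limit density is that of a Brownian last passage time. The convergence is uniform away from the origin, and uniform on the whole line exactly when this density is continuous. Apart from non-degeneracy and non-lattice conditions, we only exclude certain Jordan blocks at the top exponent, and we show that such blocks can make the theorem fail.
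\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Notation and background}

Let $V$ be a real vector space of dimension $d$ and let $\mu$ be a Borel probability measure on $\GL(V)$. Given independent random elements $g_1,g_2,\ldots$ with law $\mu$, we write $\Pi_n=g_n\cdots g_1$ and $\Pi_{j,k}=g_k\cdots g_{j+1}$. We always assume that $\mu$ has a finite second moment:
\begin{equation}\label{moment}
\int \big(\log\max\{\|g\|,\|g^{-1}\|\}\big)^2\,\mu(dg)<\infty .
\end{equation}
The almost sure limit of $\frac1n\log\|\Pi_n\|$ is the first Lyapunov exponent $\lambda_\mu$.

Grama, Quint and Xiao \cite[Theorem 1.1]{GQXa} proved that, for some $\upsilon_\mu>0$, every norm on $\End(V)$ and all $a<b$,
\begin{equation}\label{GQX}
\upsilon_\mu\sqrt{2\pi n}\;\PP\big(\log\|\Pi_n\|-n\lambda_\mu\in[a,b]\big)\xrightarrow[n\to\infty]{}b-a .
\end{equation}
They assume that $\mu$ has an exponential moment and that its support generates a strongly irreducible semigroup which is unbounded in $\PGL(V)$. They also observe that \eqref{GQX} fails for some irreducible measures. Our purpose is to obtain a local limit theorem with no irreducibility at all. Several diagonal blocks may then share the exponent $\lambda_\mu$, and the off-diagonal blocks enter the limit law.

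We need some vocabulary. Let $G$ be the Zariski closure in $\GL(V)$ of the group generated by $e^{-\lambda_\mu}\supp\mu$, and let $G^\circ$ be its Zariski identity component. The words submodule and subquotient refer to the action of $G^\circ$, and a \emph{factor} is a composition factor of the $G^\circ$-module $V$. Two factors have the same \emph{type} if each element of $G^\circ$ has the same spectral radius on both. We write $V_\chi$ for the direct sum of the factors of type $\chi$.

A composition factor of the $G$-module $V$ is a direct sum of factors. We call these \emph{dominant} when $\mu$ has first exponent $\lambda_\mu$ on it; this depends only on their type. For a subquotient $Q$ of $V$, let $Q^<$ be its largest submodule without dominant factor. The types of the simple submodules of $Q/Q^<$ are the \emph{terminal types} of $Q$. They are dominant. Finally, we say that a type $\chi$ is
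\begin{itemize}
\item \emph{bounded}, respectively \emph{conformal}, if $G^\circ$ has relatively compact image in $\GL(V_\chi)$, respectively in $\PGL(V_\chi)$;
\item \emph{aperiodic} if, for all $\tau\in\R$ and $\eta>0$, there are $h_0,h_1\in G^\circ$ which are products of the same number of elements of $e^{-\lambda_\mu}\supp\mu$ and satisfy $\|h_1-e^\tau h_0\|\le\eta\|h_0\|$ as operators on $V_\chi$;
\item \emph{resonant} if some subquotient of $V$ has exactly two dominant factors, both of type $\chi$, and one of them is its only simple submodule.
\end{itemize}
For $d=1$, aperiodicity is the usual non-lattice condition. A type which is not conformal is automatically aperiodic (Proposition \ref{nonarith}). The model for resonance is the group of matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. There is no resonance if $V$ is totally reducible, or if the dominant factors have distinct types.

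\begin{theorem}\label{main}
Assume \eqref{moment} and the following conditions:
\begin{itemize}
\item[(A1)] no dominant type is bounded;
\item[(A2)] every terminal type of $V$ is aperiodic;
\item[(A3)] no terminal type of $V$ is resonant.
\end{itemize}
Then there is a bounded probability density $p$, continuous on $\R\setminus\{0\}$, such that for every norm on $\End(V)$, all $a<b$ and all $\ee>0$,
\begin{equation}\label{LLT}
\sup_{|x|\ge\ee\sqrt n}\Big|\sqrt n\;\PP\big(\log\|\Pi_n\|-n\lambda_\mu-x\in[a,b]\big)-(b-a)\,p\Big(\frac{x}{\sqrt n}\Big)\Big|\xrightarrow[n\to\infty]{}0 .
\end{equation}
The probability in \eqref{LLT} is $O(n^{-1/2})$ uniformly in $x\in\R$. Moreover, \eqref{LLT} holds with $\ee=0$, for a suitable value $p(0)$, if and only if $p$ has a limit at $0$.
\end{theorem}

Conditions (A1) and (A2) hold as soon as the action on each dominant factor is unbounded modulo scalars, which is the hypothesis that \cite{GQXa} makes on $V$.

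The density is explicit. The logarithmic norms on the dominant types converge, after rescaling, to correlated Brownian motions $B_\chi$. A \emph{chain} is a non-empty finite sequence $\bc=(\chi_1,\dots,\chi_m)$ of dominant types, and its last passage time is
\begin{equation}\label{LPP}
\Phi_\bc(t)=\max_{0=t_0\le\dots\le t_m=t}\ \sum_{i=1}^m\big(B_{\chi_i}(t_i)-B_{\chi_i}(t_{i-1})\big).
\end{equation}
Then $p$ is the density of $Z=\max_\bc\Phi_\bc(1)$, where $\bc$ runs over a finite set of chains determined by the off-diagonal blocks (Section \ref{sec-proof}). It has a limit at $0$ whenever no two of the $B_\chi$ with $\chi$ terminal are proportional, and in particular when there is a single terminal type.

\begin{corollary}\label{cor}
Assume \eqref{moment}.
\begin{enumerate}
\item If $G$ is irreducible and $[G^\circ,G^\circ]$ is unbounded, then \eqref{LLT} holds with $\ee=0$. Here $p$ is the density of $\max_\chi B_\chi(1)$, and it is continuous and positive.
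\item If $G$ is irreducible and the types are aperiodic, then \eqref{LLT} holds with $\ee=0$, except when there are exactly two types $\chi,\chi'$ and $B_{\chi'}=-B_\chi$.
\item Suppose that there is only one dominant factor, as is the case when the first Lyapunov exponent is simple. If its type is aperiodic, then \eqref{LLT} holds with $\ee=0$ and $p$ is Gaussian.
\end{enumerate}
\end{corollary}

Part (3) contains \eqref{GQX}. The exception in part (2) is the situation of the counterexample in \cite[Remark 1.3]{GQXa}.

\begin{example}
Let the $g_i$ be upper triangular, with diagonal entries whose logarithms are independent, centered, non-lattice and of variance $1$. Suppose that $G$ contains all unipotent upper triangular matrices. Then \eqref{LLT} holds with $\ee=0$, and $Z$ is the last passage time through $d$ independent standard Brownian motions. By \cite{Ba,GTW}, $p$ is the density of the largest eigenvalue of a $d\times d$ GUE matrix.
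\end{example}

\begin{remark}
The local limit theorem in the strongly irreducible and proximal case goes back to Le Page \cite{LP}; see also \cite{BQb}. Dinh, Kaufmann and Wu \cite{DKW} obtained it under a second moment for the norm cocycle on $\mathrm{SL}_2(\mathbb C)$. Without irreducibility, Barrientos and Malicet \cite{BM} proved a Gaussian local limit theorem for $\log\|\Pi_nv\|$, assuming an exponential moment, non-arithmeticity and a simple first exponent. Hafouta \cite{Ha} treats bounded inhomogeneous products under contraction and regularity hypotheses. Non-Gaussian limit laws appear in \cite[Example 4.15]{BQa}, and functionals like \eqref{LPP} arise in the work of Bougerol and Jeulin \cite{BJ} on Brownian motion on symmetric spaces. For us the limit law is only a tool. The content of Theorem \ref{main} is the asymptotic for each individual bounded interval.
\end{remark}

\begin{remark}\label{counter}
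One would like to drop (A3), but the resulting statement is false, and it can fail at any prescribed value $u$ of $x/\sqrt n$. Let the $t_i$ be independent and uniform on $[-\sqrt3,\sqrt3]$, with partial sums $S_n$, and let $N$ be a nilpotent Jordan block of size $3$. For $u\ne0$, put $g_i=e^{t_i}\exp(t_iN-\frac{u^2}{2}N^2)$. Conditions (A1) and (A2) hold, and
\[
\Pi_n=e^{S_n}\big(1+S_nN+\tfrac12(S_n^2-u^2n)N^2\big).
\]
Take as norm the largest modulus of an entry, and set $x_n=u\sqrt n+\log(|u|\sqrt n)$ and $y=S_n-u\sqrt n$. If $\log\|\Pi_n\|-x_n$ is bounded, then $y=O(\log n)$, and in this range $\log\|\Pi_n\|-x_n=y+\log^+|y|+o(1)$. By the classical local limit theorem, the measures $\sqrt n\,\PP(\log\|\Pi_n\|-x_n\in\cdot\,)$ converge to a positive multiple of the image of Lebesgue measure under $y\mapsto y+\log^+|y|$. This image gives mass $2$ to $[-1,1]$ and mass $e-1$ to $[1,e+1]$, so it is not a multiple of Lebesgue measure. For $u=0$, use a block of size $2$ and $x_n=0$.

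Nor can (A2) be dropped. Let $g_i$ be multiplication by $e^{(1+\mathrm i)t_i}$ on $\mathbb C=\R^2$. Then $\log\|\Pi_n\|=S_n+\log\max\{|\cos S_n|,|\sin S_n|\}$ and \eqref{LLT} fails, although $S_n$ is non-lattice.

We do not know whether (A3) can be dropped for types that are not conformal, nor whether (A1) is needed for types that are not terminal. Condition (A1) excludes, for instance, the critical affine recursion.
\end{remark}

\subsection{Sketch of the proof}

We use neither transfer operators nor Fourier analysis. We show that the probability in \eqref{LLT} varies slowly in $x$ at scale $\sqrt n$, and then identify it by means of the limit law. This general scheme is familiar; see for instance \cite{RR}.

Section \ref{sec-red} deals with the block diagonal part of $\Pi_n$. Replacing a short word by another one can multiply the product by almost exactly $e^\tau$. Averaging over the position of the word gives an integration by parts formula, in the spirit of the Margulis--Russo formula, which yields slow variation.

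Section \ref{sec-macro} approximates the full product by last passage times, uniformly in the initial vector, and Section \ref{sec-BM} studies these Brownian functionals. Optimal paths end with a macroscopic stretch inside one terminal type, so the last steps of the walk usually act through their block diagonal part.

The difficulty is that the approximation fails, because of cancellations, on an event whose probability we only know to be $o(1)$, whereas we need errors $o(n^{-1/2})$. In Section \ref{sec-LLT} we bound the contribution of the bad event by a small multiple of the very concentration function that we are estimating. This resembles the compactness method of Avellaneda and Lin \cite{AL}, and it requires no rate of convergence.

\section{The reductive part of the random walk}\label{sec-red}

From now on we multiply the $g_i$ by $e^{-\lambda_\mu}$, so that $\lambda_\mu=0$. Conditions (A1)--(A3) are assumed only where we say so. The letters $c,C$ denote positive constants which may change from line to line. The symbols $\oP$ and $\OP$ refer to convergence and boundedness in probability, and are always uniform in the initial vectors.

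\subsection{Structure results}

Let $\Gamma$ be the set of finite products of elements of $\supp\mu$. The semigroup $\Gamma^\circ=\Gamma\cap G^\circ$ is Zariski dense in $G^\circ$, and $\Pi_nG^\circ$ is an irreducible Markov chain on the finite group $F=G/G^\circ$.

By theorems of Mostow \cite{Mo1,Mo2}, $G$ is the semidirect product of a reductive subgroup $L$ and its unipotent radical, and $V$ has a Euclidean norm $|\cdot|$ for which $L$ is stable under the adjoint $x\mapsto x^*$. We also write $|\cdot|$ for the operator norm, and we put $\ell(g)=1+\log\max\{|g|,|g^{-1}|\}$.

Let $\bar g$ be the component of $g\in G$ in $L$. In an orthonormal basis adapted to a composition series for $G$, it is the block diagonal part of $g$. Hence $|\bar g|\le|g|$. Moreover, the linear span $\cA$ of $G^\circ$ is the direct sum of the span $\cS$ of $L^\circ=L\cap G^\circ$, which is a semisimple algebra, and of an ideal $\cR$ with $\cR^d=0$.

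We refer to \cite{BQb} for the structure of reductive groups. Let $K$ be the group of isometries in $L$; it meets every coset of $G^\circ$. Let $\mathfrak a$ be a Cartan subspace made of symmetric matrices and $\mathfrak a^+$ a closed Weyl chamber, so that $L=K\exp(\mathfrak a^+)(K\cap L^\circ)$. Zariski dense semigroups contain loxodromic elements (\cite{Pr}, \cite[Chapter 6]{BQb}). After conjugating the Euclidean structure, we may therefore fix $\gamma\in\Gamma^\circ$ with
\[
\bar\gamma=k_\gamma\exp H,
\]
where $H$ is interior to $\mathfrak a^+$ and $k_\gamma\in K$ centralizes $\mathfrak a$.

By the Cartan decomposition, two factors have the same type if and only if they have the same highest restricted weight. We thus regard types as elements of $\mathfrak a^*$, and $V_\chi$ as the sum of the simple $L^\circ$-submodules of $V$ with highest weight $\chi$. The sum $V=\bigoplus V_\chi$ is orthogonal and its projections $e_\chi$ are central in $\cS$. The group $F$ acts on types by $\bar gV_\chi=V_{g\chi}$.

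Let $V_\chi^+\subset V_\chi$ be the weight space of weight $\chi$, $r_\chi$ its dimension and $\pi_\chi$ the orthogonal projection onto it. A type is conformal if and only if $V^+_\chi=V_\chi$, and bounded if and only if $\chi=0$. We set
\[
\kappa_\chi(g)=\log|\bar ge_\chi|,\qquad \sigma(g,w)=\log\frac{|\bar gw|}{|w|}\quad(w\in V_\chi\setminus\{0\}).
\]

\begin{lemma}\label{structure}
\begin{enumerate}
\item For $g\in G$ and $k\in K$, the function $\sigma(g,\cdot)$ is constant on $kV_\chi^+\setminus\{0\}$.
\item For $x\in G^\circ$, the endomorphism $[x]_\chi=\pi_\chi\bar x\pi_\chi$ of $V^+_\chi$ is zero or a similarity.
\item For $h\in G^\circ$ we can write $e_\chi=e^{-\kappa_\chi(h)}\sum_{i\le d^2}X_i\bar hX_i'$, with $X_i,X'_i\in e_\chi\cS$ of norm at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from the Iwasawa decomposition of $\bar gk$. Assertion (2) is clear on the open Bruhat cell, which is dense. For (3), note that $e^{-\kappa_\chi(h)}\bar he_\chi$ has norm $1$ on each simple submodule of $V_\chi$. It therefore stays in a compact set of elements $Y\in e_\chi\cS$ which vanish in no simple component of this algebra. If $(X'_i)$ is a basis of $e_\chi\cS$, the map $(X_i)\mapsto\sum X_iYX'_i$ is onto for each such $Y$, and compactness gives the bound.
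\end{proof}

\subsection{Coupling and invariance principle}

We use the following two results on products of random matrices.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{\cite[Propositions 3.2 and 4.1]{BQa}} For any measure on a linear group with a finite second moment and first exponent $\lambda$, and any $\ee>0$, the sequence $\PP(\log|\Pi_n|>n(\lambda+\ee))$ is summable. If the action is irreducible, so is the sequence $\sup_{|w|=1}\PP(\log|\Pi_nw|<n(\lambda-\ee))$.
\item \textup{\cite[Theorem 10.9]{BQb}} Write $\bar\Pi_n\in K\exp(H_n)(K\cap L^\circ)$ with $H_n\in\mathfrak a^+$. Then $H_n/n$ converges almost surely to a deterministic interior point $H_\mu$ of $\mathfrak a^+$.
\end{enumerate}
\end{theorem}

Put $\lambda_\chi=\chi(H_\mu)=\lim\kappa_\chi(\Pi_n)/n$. Every irreducible $L$-submodule of $\sum_{f\in F}V_{f\chi}$ meets $V_\chi$, so by (1) its first exponent is $\lambda_\chi$. Thus $\lambda_{f\chi}=\lambda_\chi\le0$, and $\chi$ is dominant if and only if $\lambda_\chi=0$.

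In the strongly irreducible proximal case, the next lemma is due to Cuny, Dedecker and Jan \cite{CDJ}.

\begin{lemma}\label{coupling}
Let $\delta_n$ be the supremum of $\EE|\sigma(g_{n+1},\bar\Pi_nw)-\sigma(g_{n+1},\bar\Pi_nw')|$ over all types $\chi$ and all non-zero $w,w'\in V_\chi$. Then $(\delta_n)$ is non-increasing and summable. In particular $\delta_n=o(1/n)$.
\end{lemma}

\begin{proof}
Monotonicity follows by conditioning on $g_1$. Write $\bar\Pi_n=k\exp(H_n)k'$ and $r=r_\chi$, and let $|w|=1$. The distance from $\bar\Pi_nw/|\bar\Pi_nw|$ to $kV_\chi^+$ is at most the $(r+1)$-th singular value of $\bar\Pi_ne_\chi$ divided by $|\bar\Pi_nw|$. Hence it is at most
\[
|\wedge^{r+1}(\bar\Pi_ne_\chi)|\,/\,|\bar\Pi_nw|^{r+1}.
\]
By Theorem \ref{known}(2), the first exponent on the direct sum of the spaces $\wedge^{r+1}V_{f\chi}$ is smaller than $(r+1)\lambda_\chi$. By Theorem \ref{known}(1), the distance is therefore at most $e^{-cn}$ outside an event of probability at most $a_n$, where $a_n$ is summable and independent of $w$. The same holds for $w'$. On unit vectors, $\sigma(g,\cdot)$ is bounded by $\ell(g)$ and is $e^{2\ell(g)}$-Lipschitz. Lemma \ref{structure}(1) now gives
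\[
\delta_n\le Ca_n+\EE\min\{2\ell(g_1),Ce^{2\ell(g_1)-cn}\}.
\]
The sum over $n$ of the last term is at most $C\,\EE\,\ell(g_1)^2$.
\end{proof}

Fix unit vectors $w_\chi\in V_\chi$ and put $S_k^\chi=\sigma(\Pi_k,w_\chi)$. Let $B^n=(B^n_\chi)_\chi$ be the polygonal process on $[0,1]$ with $B^n_\chi(k/n)=(S^\chi_k-k\lambda_\chi)/\sqrt n$.

\begin{proposition}\label{FCLT}
The process $B^n$ converges in law to a possibly degenerate Brownian motion $B=(B_\chi)_\chi$, whose law is invariant under $F$. Moreover,
\begin{equation}\label{kappa}
\max_{0\le j\le k\le n}\big|\kappa_{\Pi_j\chi}(\Pi_{j,k})-(S^\chi_k-S^\chi_j)\big|=\oP(\sqrt n).
\end{equation}
\end{proposition}

\begin{proof}
As in \cite{BQa}, we solve a cohomological equation. Let $G$ act on the unit vectors of $\bigcup_fV_{f\chi}$ by $g\cdot w=\bar gw/|\bar gw|$, and let $P$ be the associated Markov operator. Put $u_n(w)=\EE\sigma(\Pi_n,w)-n\lambda_\chi$.

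By Lemma \ref{coupling} and dominated convergence, the $u_n$ are equicontinuous, and their oscillations on the sphere of each $V_{f\chi}$ are uniformly bounded. The functions $u_n-Pu_n=u_1-P^nu_1$ are also uniformly bounded. So if $u_n$ is within a constant of its maximum on one sphere, the same holds on every sphere reached from it in one step with positive probability. Hence the total oscillation of $u_n$ is bounded. For a stationary measure $\nu$ we have $\nu(u_n)=n\nu(u_1)$, and this vanishes because $u_n/n\to0$. Thus the $u_n$ are uniformly bounded. A uniform limit point $\psi$ of their Ces\`aro means satisfies $\psi-P\psi=u_1$. Consequently
\[
\sigma_0(g,w)=\sigma(g,w)-\lambda_\chi+\psi(g\cdot w)-\psi(w)
\]
defines martingale differences $\sigma_0(g_{j+1},\Pi_j\cdot w_\chi)$, bounded by $\ell(g_{j+1})+C$.

For $w,w'$ of the same type we have $\EE|\psi(\Pi_k\cdot w)-\psi(\Pi_k\cdot w')|\le\sum_{j\ge k}\delta_j$. Hence, for large $k$, the martingale difference at time $j+1$ is uniformly close in $L^1$ to a fixed function of $(\Pi_{j-k}G^\circ,g_{j-k+1},\dots,g_{j+1})$. By domination it is also close in $L^2$. By the ergodic theorem, the quadratic covariations divided by $n$ converge in $L^1$ to constants, which depend neither on the initial vectors nor on the initial state in $F$. The martingale invariance principle \cite{HH} gives the first assertion.

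For \eqref{kappa}, let $\rho_j=\sup_{k\ge j}\big(\kappa_{\Pi_j\chi}(\Pi_{j,k})-(S^\chi_k-S^\chi_j)\big)$; all these differences are non-negative. Compare $\bar\Pi_jw_\chi$ with the vectors of an orthonormal basis of $V_{\Pi_j\chi}$. This bounds $\rho_j$ by a constant plus a series whose $l$-th term is at most $C\ell(g_{j+l+1})$ and has mean at most $C\delta_l$. So the $\rho_j$ are uniformly integrable. With $m=\lceil\ee\sqrt n\rceil$, a union bound shows that the maximum of $\rho_j$ over the multiples $j\le n+m$ of $m$ is $\oP(\sqrt n)$. Finally $\rho_j\le\rho_{j+1}+2\ell(g_{j+1})$, and by Donsker's theorem all sums of $m$ consecutive terms $\ell(g_i)$, $i\le n+m$, are at most $Cm+\oP(\sqrt n)$. Since $\ee$ is arbitrary, \eqref{kappa} follows.
\end{proof}

\subsection{Non-arithmeticity}

Assertion (1) below is a variant of the theorems of Benoist \cite{Be} and of Grama, Quint and Xiao \cite{GQXb}. We give a direct proof of the form we need. The idea of expanding cross-ratios along the powers of a loxodromic element is Benoist's.

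\begin{proposition}\label{nonarith}
\begin{enumerate}
\item A type which is not conformal is aperiodic.
\item Let $\chi,\chi'$ be dominant. If $B_\chi=B_{\chi'}$, then $\chi=\chi'$. If $B_\chi=0$, then $\chi$ is bounded.
\item If $\sum a_\chi B_\chi=0$, where the sum is over dominant types and $a_\chi\ge0$, then $a_\chi=0$ for every $\chi$ which is not conformal.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $n$ tends to infinity along a sequence for which $k_\gamma^n\to1$, so that $e^{-n\chi(H)}\bar\gamma^ne_\chi\to\pi_\chi$. Call $x\in G^\circ$ generic if $[x]_\chi\ne0$ for all $\chi$.

Suppose that $\chi$ is not conformal, and drop the index $\chi$. Let $\chi(H)-\beta$ be the second largest eigenvalue of $H$ on $V_\chi$, and let $\pi'$ be the corresponding projection. For generic $x,y$,
\begin{equation}\label{cross}
[x\gamma^ny][\gamma^ny]^{-1}[x]^{-1}=1+e^{-n\beta}\big(J(x,y)+o(1)\big),\qquad J(x,y)=\pi\bar x\pi'\bar y\pi\,[y]^{-1}[x]^{-1}.
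\end{equation}
The map $J$ is rational. Since $L^\circ V^+_\chi$ spans $V_\chi$, we have $\pi x\pi'\ne0$ for $x$ in a dense Zariski open subset of $L^\circ$. For such a generic $x$, the matrix $J(x,x^*)$ is a positive multiple of $(\pi x\pi')(\pi x\pi')^*$. It is therefore symmetric, with positive trace.

(1) Let $\mathcal P$ be the closure of the set of pairs $(t\bar h_0e_\chi,t\bar h_1e_\chi)$, where $t>0$ and $h_0,h_1\in\Gamma^\circ$ are words of the same length. It is a semigroup, stable under $(p_0,p_1)\mapsto(p_1,p_0)$ and $(p_0,p_1)\mapsto(p_0,p_0)$. Let $\mathcal H$ be the set of similarities $h$ of $V^+_\chi$ with $(\pi,h\pi)\in\mathcal P$.

The inverse of a similarity is a limit of positive multiples of its powers. So if $p_0,p_1$ are similarities and $(p_0\pi,p_1\pi)\in\mathcal P$, then $p_1p_0^{-1}\in\mathcal H$. In particular $\mathcal H$ is a closed group. The words $\gamma^nx\gamma^ny\gamma^n$ and $\gamma^nxy\gamma^{2n}$ show that $[xy][y]^{-1}[x]^{-1}\in\mathcal H$ whenever $x,y\in\Gamma^\circ$ and $xy$ are generic.

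By \eqref{cross}, $J(x,y)$ lies in the Lie algebra of $\mathcal H$ for generic $x,y\in\Gamma^\circ$. By Zariski density this holds for all generic $x,y$. A symmetric element of the Lie algebra of the similarity group is scalar, so the choice $y=x^*$ shows that $\mathcal H$ contains every $e^\tau$. Thus $\chi$ is aperiodic.

(2) and (3). Suppose that $\sum a_\chi B_\chi=0$, with real coefficients and dominant types. Let $\nu$ be a stationary measure on the compact space of families $(w_\chi)_\chi$ of unit vectors such that, for some $f\in F$, $w_\chi\in V_{f\chi}$ for all $\chi$. Under $\nu$, the stationary martingale differences $\sum a_\chi\sigma_0(g_{j+1},\Pi_j\cdot w_\chi)$ have variance zero, by the proof of Proposition \ref{FCLT}. By continuity, $\sum a_\chi\sigma(h,w_\chi)$ is bounded on $\Gamma\times\supp\nu$.

By Zariski density, $\supp\nu$ contains a family with $w_\chi\in V_\chi$ and $\pi_\chi w_\chi\ne0$ for all $\chi$. The choice $h=\gamma^n$ gives $\sum a_\chi\chi(H)=0$. Now take $h=(\gamma^nx)^k\gamma^n$, and let $n$ and then $k$ tend to infinity. We get
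\begin{equation}\label{relation}
\sum a_\chi\log|[x]_\chi|=0\qquad\text{for all generic }x\in\Gamma^\circ .
\end{equation}
The function $|[x]_\chi|^2=r_\chi^{-1}\tr([x]_\chi[x]_\chi^*)$ is polynomial. So in the two cases of (2), the identity \eqref{relation} extends to $x\in\exp\mathfrak a$, where it gives $\chi=\chi'$ and $\chi=0$ respectively.

Suppose that (3) fails. Apply \eqref{relation} to $x\gamma^ny$, $\gamma^ny$ and $x$, and subtract. The conformal types cancel. By \eqref{cross}, the leading term gives $\sum a_\chi r_\chi^{-1}\tr J_\chi(x,y)=0$, where the sum is over the non-conformal $\chi$ with $a_\chi>0$ for which $\beta_\chi$ is smallest. This identity extends to all generic $x,y$, and it is false for $y=x^*$ with $x$ as above.
\end{proof}

\subsection{Integration by parts}

Let $\mathbb W$ be the union of the sets $V_\chi\setminus\{0\}$, where $\chi$ runs over the terminal types of $V$. It is invariant under $L$.

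\begin{proposition}\label{smooth}
Assume \textup{(A2)}. For all $w\in\mathbb W$, $x\in\R$ and $n\ge0$,
\begin{equation}\label{conc-red}
\PP\big(\log|\bar\Pi_nw|\in[x,x+1]\big)\le C/\sqrt{n+1}.
\end{equation}
Moreover, for every norm $\|\cdot\|$ on $V$ and every $\varphi\in C_c(\R)$,
\begin{equation}\label{slow-red}
\lim_{\beta\to0}\limsup_{n\to\infty}\sup_{\substack{w\in\mathbb W\\|x-x'|\le\beta\sqrt n}}\sqrt n\,\big|\EE\varphi(\log\|\bar\Pi_nw\|-x)-\EE\varphi(\log\|\bar\Pi_nw\|-x')\big|=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar U_n$ be the best constant in \eqref{conc-red} for times up to $n$; it lies in $[1,\sqrt{n+1}]$. Fix a norm, a number $\tau\in(0,1]$ and a Lipschitz function $\Psi$ whose derivative has compact support. Put $w_j=\bar\Pi_jw$ and $Y=\log\|w_n\|-x$. Let $\eta\in(0,\frac12)$.

\emph{Step 1: the weights.} By Lemma \ref{structure}(3), there are finitely many $x_i\in\Gamma^\circ$ such that $\max_i|\bar h\bar x_iw'|\ge ce^{\kappa_\chi(h)}|w'|$ for all $h\in G^\circ$ and $w'\in V_\chi$. Multiply the two words given by aperiodicity on the right by a suitable $x_i$. For each $w'\in\mathbb W$ we obtain words $h_0,h_1\in\Gamma^\circ$, of a common length $m$, with
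\begin{equation}\label{switch}
|\bar h_1w'-e^\tau\bar h_0w'|<\eta|\bar h_0w'| .
\end{equation}
This is an open condition on $w'$ and on the letters. By compactness we can attach to $w'$, measurably, one of finitely many triples $(m,O_0,O_1)$ with the following properties. The sets $O_i\subset G^m$ have positive $\mu^{\otimes m}$-measure, and any two words taken in $O_0$ and $O_1$ have products in $G^\circ$ which satisfy \eqref{switch}. Using the triple attached to $w_j$, define
\[
\xi^i_j=\frac{\one_{O_i}(g_{j+1},\dots,g_{j+m})}{\mu^{\otimes m}(O_i)},\qquad\Theta^i=\frac1{\lfloor n/2\rfloor}\sum_{0\le j<\lfloor n/2\rfloor}\xi^i_j\qquad(i=0,1).
\]
Along each residue class of $j$ modulo the largest $m$, the $\xi^i_j-1$ are bounded martingale differences. Hence $\EE(\Theta^i-1)^2\le C_\eta/n$, and by Azuma's inequality $\PP(|\Theta^0-1|>\eta)$ is exponentially small.

\emph{Step 2: the effect of one replacement.} Fix $j<\lfloor n/2\rfloor$. Let $(w^i_k)$ be the trajectory obtained by replacing the letters $j+1,\dots,j+m$ by a word conditioned to lie in $O_i$, and let $Y^i$ be the corresponding value of $Y$. Then
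\[
\EE\big[\Psi(Y)\xi^1_j-\Psi(Y+\tau)\xi^0_j\big]=\EE\big[\Psi(Y^1)-\Psi(Y^0+\tau)\big].
\]
For $k\ge k_0=j+m$, put
\[
\Delta_k=\log|w^1_k|-\log|w^0_k|-\tau,\qquad \Delta'_k=\min\big\{1,|w^1_k-e^\tau w^0_k|/|w^0_k|\big\}.
\]
We have $|\Delta_{k_0}|+\Delta'_{k_0}\le3\eta$. The vectors $w^0_k$, $w^1_k$ and $w^1_k-e^\tau w^0_k$ have the same type and evolve under the same matrices. By Lemma \ref{coupling}, conditionally on the past at time $k_0$,
\[
\EE\big(|\Delta_{k_0+l+1}-\Delta_{k_0+l}|+|\Delta'_{k_0+l+1}-\Delta'_{k_0+l}|\big)\le\delta_l(\eta)
\]
for some constants $\delta_l(\eta)\le2\delta_l$. By dominated convergence we can take $\delta_l(\eta)\to0$ as $\eta\to0$, for each $l$. Hence $\sum_l\delta_l(\eta)\to0$.

The function $\log\|\cdot\|-\log|\cdot|$ is bounded, and its values at $w_n^0$ and $w_n^1$ differ by at most $C\Delta'_n$. With $X=\log|w^0_n|-x$, it follows that
\[
|\Psi(Y^1)-\Psi(Y^0+\tau)|\le C\Big|\int_0^{\Delta_n}\one_{\{|X+t|\le C\}}\,dt\Big|+C\Delta'_n\one_{\{|X|\le C\}} .
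\]
Write $\Delta_n$ and $\Delta'_n$ as telescoping sums. Given the past at time $k+1$, the increments between $k$ and $k+1$ are known, and each event $\{|X+t|\le C\}$ has probability at most $C\bar U_n/\sqrt{n-k}$. Separate the indices $l=k-k_0\le n/8$ from the others. For large $n$ we get
\[
\EE|\Psi(Y^1)-\Psi(Y^0+\tau)|\le\frac{C\bar U_n}{\sqrt n}\Big(\eta+\sum_l\delta_l(\eta)+n\delta_{\lfloor n/8\rfloor}\Big).
\]

\emph{Step 3: conclusion.} Average over $j$. The function $\phi=\Psi(\cdot+\tau)-\Psi$ has compact support, so $\EE|\phi(Y)(\Theta^0-1)|\le C\eta\bar U_n/\sqrt n$ for large $n$. Therefore, given $\ee>0$, we can choose $\eta$ so that for all large $n$, uniformly in $w$ and $x$,
\begin{equation}\label{IBP}
\big|\EE\phi(Y)-\EE[\Psi(Y)(\Theta^1-\Theta^0)]\big|\le\ee\,\bar U_n/\sqrt n .
\end{equation}
Take the Euclidean norm, $\tau=1$, $\Psi(y)=\min\{y^+,2\}$ and $\ee=\frac14$. Then $\phi\ge\one_{[0,1]}$, and the second expectation in \eqref{IBP} is $O(n^{-1/2})$. Thus $\bar U_n\le C+\frac12\bar U_n$, which proves \eqref{conc-red}.

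Return to a general norm, $\tau$ and $\Psi$. Changing $x$ into $x'$ alters $\Psi(Y)$ only on an event of probability at most $C(\beta+n^{-1/2})$, by \eqref{conc-red}. By the Cauchy--Schwarz inequality, the second expectation in \eqref{IBP} changes by at most $C_\eta n^{-1/2}(\beta+n^{-1/2})^{1/2}$. This proves \eqref{slow-red} for $\phi$. Finally, if $\Psi'=\varphi/\tau$, then $\phi\to\varphi$ uniformly as $\tau\to0$, with supports in a fixed interval. We conclude by \eqref{conc-red}.
\end{proof}

\section{Approximation by last passage times}\label{sec-macro}

\subsection{Chains and submodules}

For a submodule $E$ of $V$ and $v\in V$, put
\[
z_E(v)=\log\dist(v,E),\qquad z_E(n,v)=z_{\Pi_nE}(\Pi_nv).
\]
The submodule $gE$ depends only on the coset of $g$. For a chain $\bc=(\chi_1,\dots,\chi_m)$, define the submodule
\[
E_\bc=\{v\in V:\ e_{\chi_m}\cA\cdots e_{\chi_2}\cA e_{\chi_1}\cA v\subset E\}\supset E .
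\]
Writing concatenation as a product, we have $E_{\bc\bc'}=(E_{\bc'})_\bc$. Let $E'$ be the preimage of $(V/E)^<$ in $V$. Then $e_\chi E'\subset E$ for every dominant $\chi$, and every non-zero submodule of $V/E'$ contains a simple one. Hence, with $\chi$ running over the terminal types of $V/E$,
\begin{equation}\label{inter}
E'=\bigcap_\chi E_\chi,\qquad E_\bc=E'_\bc=\bigcap_\chi E_{\bc\chi}.
\end{equation}
We often use the fact that the distance to a finite intersection of subspaces is comparable with the largest of the distances to each of them. Let $\Phi^n_\bc$ be the value of \eqref{LPP} at $t=1$ when $B$ is replaced by $B^n$.

\begin{proposition}\label{macro}
Let $E$ be a submodule. The following estimates hold uniformly in $v$.
\begin{enumerate}
\item For every chain $\bc$, we have $z_E(n,v)\ge z_{E_\bc}(v)+\sqrt n\,\Phi^n_\bc-\oP(\sqrt n)$.
\item With $\bc$ running over the chains of length at most $d+1$ which end with a terminal type of $V/E$,
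\[
z_E(n,v)\le\max\Big\{\max_\bc\big(z_{E_\bc}(v)+\sqrt n\,\Phi^n_\bc\big),\ z_E(v)-n^{2/3}\Big\}+\oP(\sqrt n).
\]
If $(V/E)^<=0$, the term $z_E(v)-n^{2/3}$ can be omitted.
\item Simultaneously for $j\le k\le n$, we have $\log|\Pi_{j,k}|\le C\sqrt n\operatorname{osc}_{[j/n,k/n]}B^n+\oP(\sqrt n)$.
\end{enumerate}
\end{proposition}

The lower bound relies on the following lemma.

\begin{lemma}\label{generic}
For every $\ee>0$ there are $M\ge1$ and $c>0$ such that, for every coset $f\in F$ and every seminorm $N$ on the linear span $\cA_f$ of $f$,
\[
\frac1M\sum_{m<M}\PP\Big(\Pi_m\in f,\ N(\Pi_m)<c\sup_{|X|\le1}N(X)\Big)\le\ee .
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem we may assume that $N=|\phi|$, where $\phi$ is a linear form of norm $1$. Let $G$ act on the disjoint union of the projective spaces of the duals $\cA_f^*$ by $(g\phi)(X)=\phi(Xg)$. Let $\mathcal Y$ be the hyperplane $\{\phi(1)=0\}$ in the projective space of $\cA^*$.

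No stationary measure $\nu$ charges $\mathcal Y$, by a classical argument of Furstenberg. Indeed, we may take $\nu$ ergodic. Among the projective subspaces of positive mass and minimal dimension, those of maximal mass form a finite $G$-invariant family. Each member is $G^\circ$-invariant, and their union has full mass. If $\nu(\mathcal Y)>0$, minimality forces one of them to lie in $\mathcal Y$. Its elements then vanish on $G^\circ$, which is absurd.

Limits of Ces\`aro averages are stationary. Hence there are $M$ and a neighborhood of $\mathcal Y$ in which the chain spends on average a proportion at most $\ee/2$ of its first $M$ steps, whatever its starting point. If $\Pi_m\in f$ and $\Pi_m\phi$ lies outside this neighborhood, then $|\phi(\Pi_m)|\ge c'|\Pi_m\phi|\ge c'/|\Pi_m^{-1}|$. It remains to take $c$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{macro}]
Choose $k_j\in K\cap\Pi_jG^\circ$, depending only on the coset, with $k_0=1$.

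\emph{Upper bounds.} Expand $\Pi_n$ using $g_j=\bar g_j+(g_j-\bar g_j)$. A non-zero term contains fewer than $d$ factors $g_j-\bar g_j$, separated by stretches $\bar\Pi_{i,i'}$. On the right of each stretch insert $1=\sum_\chi e_{\Pi_i\chi}$, and between consecutive factors insert $k_jk_j^{-1}$.

We obtain $O(n^d)$ terms of the form $tk_nX$. Here $t$ is the product of the norms of the factors, $|X|\le1$, and $X\in\cA e_{\chi_m}\cA\cdots e_{\chi_1}\cA$, where $\bc=(\chi_1,\dots,\chi_m)$ lists the dominant types among those of the stretches. Since $XE_\bc\subset E$, we have $z_E(Xv)\le z_{E_\bc}(v)$. In all cases $z_E(Xv)\le z_E(v)$.

By \eqref{kappa}, and since $\max_{j\le n}\ell(g_j)=\oP(\sqrt n)$, the number $\log t$ is at most the sum over the stretches of the increments of the corresponding $S^\chi$, plus $\oP(\sqrt n)$. If the non-dominant stretches have total length at least $n^{3/4}$, this is at most $-cn^{3/4}+\OP(\sqrt n)$. Otherwise $\bc$ is non-empty, and by tightness of $B^n$ we have $\log t\le\sqrt n\,\Phi^n_\bc+\oP(\sqrt n)$.

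By \eqref{inter} and the inequality $\Phi^n_{\bc\chi}\ge\Phi^n_\bc$, we may append a terminal type to $\bc$. This proves the inequality in (2). If $(V/E)^<=0$, then $z_E(v)\le\max_\chi z_{E_\chi}(v)+C$, so the last term is superfluous. The same expansion, applied to $\Pi_{j,k}$, proves (3).

\emph{Lower bound for one type.} Let $\chi$ be dominant. We claim that
\begin{equation}\label{onetype}
z_{E_\chi}(n,v)\ge z_{E_\chi}(v)+\kappa_\chi(\Pi_n)-\oP(\sqrt n).
\end{equation}
For $T\ge1$, with the convention $\cR^0=\cA$, define the seminorms
\[
|w|_T=\sup\big\{T^k\dist(Yw,E):\ k\ge0,\ Y\in\cR^k,\ |Y|\le1\big\},\qquad N(v)=\sup_{X\in\cA,\ |X|\le1}|e_\chi Xv|_T .
\]
We have $z_{E_\chi}-C\le\log N\le z_{E_\chi}+d\log T$. Moreover $N(Xv)\le|X|N(v)$ for $X\in\cA$, and $|Yw|_T\le T^{-1}|Y||w|_T$ for $Y\in\cR$.

Let $h\in G^\circ$, and choose $w=e_\chi X_0v$ with $|X_0|\le1$ and $|w|_T=N(v)$. By Lemma \ref{structure}(3),
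\[
e^{\kappa_\chi(h)}w=\sum X_ihX_i'w-\sum X_i(h-\bar h)X_i'w .
\]
The last sum has seminorm $|\cdot|_T$ at most $CT^{-1}|h|N(v)$. Therefore, with $c$ independent of $T$,
\begin{equation}\label{determ}
|h|\le cTe^{\kappa_\chi(h)}\quad\Longrightarrow\quad\sup_{X\in\cA,\ |X|\le1}N(hXv)\ge ce^{\kappa_\chi(h)}N(v).
\end{equation}

Put $y_j=\log N(k_j^{-1}\Pi_jv)$, so that $|y_{j+1}-y_j|\le\ell(g_{j+1})$. Let $\Pi'$ be an independent copy of $\Pi_s$. Conditionally on $\Pi'$, apply Lemma \ref{generic} on each coset $f$ to the seminorm $X\mapsto N(k^{-1}\Pi'Xv)$, where $k\in K\cap\Pi'f$, and use \eqref{determ}. We find $m<M$ such that, outside an event of probability $|F|\ee$,
\[
\log|\Pi_{m,m+s}|-\kappa\le\log T-C\quad\Longrightarrow\quad y_{m+s}\ge y_0+\kappa-C_\ee,\qquad\text{where }\kappa=\kappa_{\Pi_m\chi}(\Pi_{m,m+s}).
\]
Replacing $m$ by $0$ changes each of these quantities by at most a sum of $2M$ terms $\ell(g_i)$. So for every $\ee>0$ there is $C_\ee$, independent of $s$, $T$ and $v$, such that outside an event of probability $\ee$,
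\begin{equation}\label{block}
\log|\Pi_s|-\kappa_\chi(\Pi_s)\le\log T-C_\ee\quad\Longrightarrow\quad y_s\ge y_0+\kappa_\chi(\Pi_s)-C_\ee .
\end{equation}

Now take $T=e^{\ee\sqrt n}$ and cut $[0,n]$ into $q$ nearly equal blocks. By the Markov property, \eqref{block} applies to each block, with $\ee/q$ in place of $\ee$ and a translate of $(E,\chi)$. If $q$ is large, then by (3) and \eqref{kappa} its premise holds on all blocks with probability at least $1-\ee$, for large $n$. Summing over the blocks and using the submultiplicativity of norms, we get $y_n\ge y_0+\kappa_\chi(\Pi_n)-qC_{\ee/q}$ with probability at least $1-2\ee$. Since $\log N$ and $z_{E_\chi}$ differ by at most $d\ee\sqrt n+C$, this proves \eqref{onetype}.

\emph{Proof of (1).} Let $E^i=E_{(\chi_i,\dots,\chi_m)}$ and $E^{m+1}=E$. Then $E^i=(E^{i+1})_{\chi_i}\supset E^{i+1}$. Given deterministic times $0=n_0\le\dots\le n_m=n$, apply \eqref{onetype} on $[n_{i-1},n_i]$ to the translate of $E^i$. This gives
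\[
z_E(n,v)\ge z_{E_\bc}(v)+\sum_i\big(S^{\chi_i}_{n_i}-S^{\chi_i}_{n_{i-1}}\big)-\oP(\sqrt n).
\]
Take the maximum over times in a grid of mesh $\ee n$, and use the tightness of $B^n$.
\end{proof}

\subsection{Deviation estimates}

The submodule $V^<$ is $G$-invariant; it is the exceptional subspace of Furstenberg and Kifer \cite{FK}. Put $z=z_{V^<}$, and let $-\alpha<0$ be the first exponent on $V^<$. For $v\notin V^<$ and a non-zero vector $w$ in a dominant $V_\chi$, set
\[
\Omega_n(v,w)=\max\big\{\log|\Pi_n|,\ |z(\Pi_nv)-z(v)|,\ |\sigma(\Pi_n,w)|,\ \log\big|\Pi_n|_{V^<}\big|+\alpha n\big\}.
\]
The last entry is omitted if $V^<=0$. We define $\Omega_{j,k}$ in the same way from $\Pi_{j,k}$ and the vectors $\Pi_jv$, $\bar\Pi_jw$. Then $\Omega_{i,k}\le\Omega_{i,j}+\Omega_{j,k}$ and $\Omega_{j-1,j}\le C\ell(g_j)$.

\begin{lemma}\label{tail}
Uniformly in $v,w,n$ and $y>0$, we have $\PP(\Omega_n>y)\le Cn/y^2$ and
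\[
\PP(\Omega_n>y)\le Cn^2/y^4+n\,\PP(C\ell(g_1)>y).
\]
\end{lemma}

\begin{proof}
We first check that $\max_{k\le n}\Omega_k=\OP(\sqrt n)$. For the first and last entries, apply Proposition \ref{macro}(3) to the matrices $g_i$ and $e^\alpha g_i|_{V^<}$. For the third, use the martingale of Proposition \ref{FCLT}. For the second, Proposition \ref{macro} and \eqref{inter} give $z(\Pi_nv)-z(v)=\OP(\sqrt n)$, and
\[
z(\Pi_nv)-\log|\Pi_{k,n}|\le z(\Pi_kv)\le z(v)+\log|\Pi_k| .
\]

We now argue as Hoffmann-J\o rgensen \cite{HJ}. Let $q(y)=\sup_{v,w}\PP(\max_{k\le n}\Omega_k>y)$. Stopping at the first time when $\Omega_k>y$, we get
\[
q(3y)\le q(y)^2+n\,\PP(C\ell(g_1)>y)\le q(y)^2+Cn/y^2 .
\]
For $A$ large, induction on $j$ gives $q(3^jA\sqrt n)\le9^{-j}/18$. This is the first bound. Inserting it in the displayed inequality gives the second.
\end{proof}

\section{Brownian last passage times}\label{sec-BM}

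In this section we assume (A1). By Proposition \ref{nonarith}(2), the $B_\chi$ with $\chi$ dominant are non-zero and pairwise distinct. The letter $\bc$ denotes a chain of length at most $d+1$, and $\cG$ is the $\sigma$-field generated by the increments of $B$ on $[\frac12,1]$.

\begin{lemma}\label{BM}
\begin{enumerate}
\item For $t\in[\frac12,1]$, the conditional law of $\Phi_\bc(t)$ given $\cG$ has a density bounded by $C$.
\item There is a $\cG$-measurable time $\theta\in[\frac12,1)$ such that $\Phi_\bc-B_{\chi}$ is constant on $[\theta,1]$ whenever $\bc$ ends with $\chi$.
\item There is a $\cG$-measurable variable $\zeta>0$ such that $\Phi_{\bc\chi}(1)\ge\Phi_\bc(1)+\zeta$ whenever $\bc$ does not end with the dominant type $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut $[0,\frac12]$ into $d+1$ equal intervals $I_j$. For each subdivision in \eqref{LPP}, some $I_j$ is contained in some $[t_{i-1},t_i]$. For given $(i,j)$, the maximum over these subdivisions is the increment of $B_{\chi_i}$ on $I_j$ plus a function of the increments outside $I_j$. Thus $\Phi_\bc(t)$ is the maximum of finitely many variables with bounded conditional densities.

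(2) Put $\theta_1=\frac12$. For each pair of dominant types, consider the first time at which $B_{\chi'}-B_\chi$ reaches its maximum over $[\theta_m,1]$, and let $\theta_{m+1}$ be the largest of these times. A non-zero Brownian motion exceeds its final value at times arbitrarily close to $1$, so $\theta_{m+1}<1$ almost surely. We have
\[
\Phi_{\bc\chi}(t)-B_\chi(t)=\max_{s\le t}\big(\Phi_\bc(s)-B_\chi(s)\big).
\]
By induction on $m$, the assertion holds on $[\theta_m,1]$ for chains of length $m$. Take $\theta=\theta_{d+1}$.

(3) Let $\bc$ end with $\chi'\ne\chi$, and put $X=B_\chi-B_{\chi'}$. By (2), $\Phi_{\bc\chi}(1)-\Phi_\bc(1)\ge\max_{\theta\le t\le1}(X(1)-X(t))$. This is $\cG$-measurable and almost surely positive.
\end{proof}

Fix a non-empty set $\mathcal C$ of chains of length at most $d+1$. For each type $\chi$ which ends a chain of $\mathcal C$, let $Z_\chi(t)$ be the maximum of $\Phi_\bc(t)$ over these chains. Put $Z=\max_\chi Z_\chi(1)$; it has a bounded density. We call $u\in\R$ \emph{regular} if, as $r\to0$,
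\begin{equation}\label{regular}
\PP\big(Z\le u+r,\text{ and }Z_\chi(1)\ge u-r\text{ for two distinct types }\chi\big)=o(r).
\end{equation}

\begin{lemma}\label{ties}
Every $u\ne0$ is regular. The point $0$ is regular if no two of the $B_\chi$, with $\chi$ ending a chain of $\mathcal C$, are proportional. It is also regular if $Z$ has a density which is continuous at $0$.
\end{lemma}

\begin{proof}
Fix $t\in(\frac12,1)$, and put $Z'_\chi=Z_\chi(t)+B_\chi(1)-B_\chi(t)$ and $Z'=\max Z'_\chi$. On $\{\theta\le t\}$ we have $Z'_\chi=Z_\chi(1)$. By Lemma \ref{BM}(1), passing to the primed variables changes the probability in \eqref{regular} by at most $Cr\,\PP(\theta>t)$. The same holds for the probability that $Z$ lies in an interval of length $r$. Since $\PP(\theta>t)\to0$ as $t\to1$, we may work with the primed variables.

We condition on $B|_{[0,t]}$. All conditional probabilities below are at most $C_tr$, so dominated convergence applies.

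Consider the event that $Z'_\chi$ and $Z'_{\chi'}$ are both within $r$ of $u$. If $B_\chi$ and $B_{\chi'}$ are not proportional, its conditional probability is $O(r^2)$. If $B_{\chi'}=aB_\chi$, then $a\ne1$, and the event is empty for small $r$ unless
\[
Z_{\chi'}(t)-aZ_\chi(t)=(1-a)u .
\]
By scaling, the left side has the law of $\sqrt t\,(Z_{\chi'}(1)-aZ_\chi(1))$. For $u\ne0$, the equality therefore has probability zero for all but countably many $t$. This proves the first two assertions.

Suppose now that the density of $Z$ is continuous at $0$. If some pair has $a<0$, then $Z\ge\max\{B_\chi(1),B_{\chi'}(1)\}\ge0$. The density then vanishes at $0$, and \eqref{regular} follows.

Otherwise, group the types into classes of proportional $B_\chi$. We can write $Z'=\max_i\psi_i(X_i)$, where the $X_i$ are pairwise non-proportional Gaussian increments on $[t,1]$. Each $\psi_i$ is a maximum of affine functions whose slopes are positive, distinct and independent of $t$. The joint distribution function $\mathcal N$ of the $X_i$ is $C^1$, since each $X_j$ is non-degenerate conditionally on any other $X_i$. The conditional distribution function of $Z'$ is $u\mapsto\mathcal N((\psi_i^{-1}(u))_i)$.

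Let $\Sigma$ be the sum of the derivatives $\partial_i\mathcal N((\psi^{-1}_j(0))_j)$ over those $i$ for which $\psi_i$ has a corner at $\psi_i^{-1}(0)$. Conditionally, the primed event \eqref{regular} with $u=0$ has probability at most $Cr\Sigma+o(r)$, whereas
\[
\PP(-r<Z'\le0)-\PP(0<Z'\le r)\ge cr\Sigma+o(r).
\]
The constants depend only on the slopes. Taking expectations and using the continuity of the density of $Z$, we get $\EE\Sigma\le C\,\PP(\theta>t)$. Letting $t\to1$ proves that $0$ is regular.
\end{proof}

\section{Local limit theorems for the norm}\label{sec-LLT}

\subsection{The concentration bound}

Let $W/V^<$ be the socle of $V/V^<$, that is, the sum of its simple submodules. Write it as a direct sum of simple modules $M_i$. Choose $E_i/V^<$ maximal among the submodules which contain every $M_j$ with $j\ne i$, but not $M_i$. Then $\bigcap E_i=V^<$, and $V/E_i$ has a unique simple submodule $W_i/E_i\simeq M_i$. If its type were terminal for $V/W_i$, it would be resonant. Hence (A3) implies:
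\begin{itemize}
\item[(A3$'$)] $V^<$ is a finite intersection of submodules $E_i$ such that $V/E_i$ has a unique simple submodule $W_i/E_i$, whose type $\chi_i$ is dominant and is not terminal for $V/W_i$.
\end{itemize}
In the rest of the paper we assume (A1), (A2) and (A3$'$). For any family as in (A3$'$) we have $W=\bigcap W_i$, since $V/V^<$ embeds in $\bigoplus V/E_i$. The quantity
\[
D(v)=z(v)-z_W(v)\in[0,\infty]
\]
is large when the direction of $v$ modulo $V^<$ is close to the socle.

\begin{lemma}\label{corner}
There is a bounded function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that for all $r>0$,
\[
\limsup_{n\to\infty}\ \sup_{v\notin V^<,\ x\in\R}\PP\big(D(\Pi_nv)+|z(\Pi_nv)-x|\le r\sqrt n\big)\le r\,\omega(r).
\]
\end{lemma}

\begin{proof}
Let $\Delta^n$ be the minimum of $1$ and of the differences $\Phi^n_{\bc\chi}-\Phi^n_\bc$, for $\bc$ of length at most $d+1$ not ending with $\chi$.

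Bound $z_{W_i}(n,v)$ from above by Proposition \ref{macro}(2). The chains $\bc$ which occur do not end with $\chi_i$. By \eqref{inter}, $(E_i)_{\bc\chi_i}=(E_i)_\bc\subset(W_i)_\bc$ and $(E_i)_{\chi_i}=E_i\subset W_i$. Bound $z_{E_i}(n,v)$ from below by Proposition \ref{macro}(1), with the chains $\bc\chi_i$ and $\chi_i$. Comparing the two bounds, we obtain
\[
z_{W_i}(n,v)\le z_{E_i}(n,v)-\sqrt n\,\Delta^n+\oP(\sqrt n).
\]
Now $z_{E_i}(n,v)\le z(\Pi_nv)$, and the $G$-invariant submodule $W$ is $\bigcap W_i$. Hence $D(\Pi_nv)\ge\sqrt n\,\Delta^n-\oP(\sqrt n)$.

By Proposition \ref{macro} again, $z(\Pi_nv)/\sqrt n$ is within $\oP(1)$ of one of finitely many variables $\Phi^n_\bc$, shifted by constants depending on $v$ and $n$. By Proposition \ref{FCLT} and Lemma \ref{BM}(3), for $r<\frac12$ the limit superior is at most
\[
\sum_\bc\sup_y\PP\big(\zeta\le2r,\ |\Phi_\bc(1)-y|\le3r\big)\le Cr\,\PP(\zeta\le2r).
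\]
The last step is Lemma \ref{BM}(1). For $r\ge\frac12$ we ignore $D$ and get the bound $Cr$.
\end{proof}

Let
\[
U_n=\max_{s\le n}\ \sqrt{s+1}\ \sup_{v\notin V^<,\ x\in\R}\PP\big(z(\Pi_sv)\in[x,x+1]\big).
\]

\begin{lemma}\label{dyadic}
For all $s\ge1$, $y>0$, $x\in\R$, $v,v'\notin V^<$ and $w$ as in Lemma \ref{tail},
\[
\PP\big(z(\Pi_sv')\in[x,x+1],\ \Omega_s(v,w)\ge y\big)\le\frac{CU_s}{\sqrt s}\min\Big\{1,\frac s{y^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $s_j=\lfloor2^{-j}s\rfloor$. If $\Omega_s\ge y$, then $\Omega_{s-s_j,s-s_{j+1}}>c2^{-j/8}y$ for some $j\ge0$. By Lemma \ref{tail}, this has probability at most $C2^{-3j/4}s/y^2$. Conditionally on the past at time $s-s_{j+1}$, the first event has probability at most $CU_s2^{j/2}/\sqrt s$. It remains to sum over $j$.
\end{proof}

Let $\wt v$ be the orthogonal projection of $v$ on $(V^<)^\perp$, so that $z(v)=\log|\wt v|$. The space $\wt W=W\cap(V^<)^\perp$ is $L$-invariant and contains only terminal types. The unipotent radical of $G$ acts trivially on $W/V^<$. Hence, for $g\in G$, $v\in V$ and $w\in\wt W$,
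\begin{equation}\label{compare}
\wt{gw}=\bar gw,\qquad|\wt{gv}-\bar gw|\le|g|\,|\wt v-w| .
\end{equation}

\begin{proposition}\label{conc}
The sequence $(U_n)$ is bounded.
\end{proposition}

\begin{proof}
Let $v\notin V^<$, let $w'$ be its orthogonal projection on $\wt W$, and let $w$ be the largest of the components $e_\chi w'$. If $w'=0$, take any $w\in\mathbb W$.

Suppose first that $2\Omega_s(v,w)\le D(v)-C$, with $C$ large. Then \eqref{compare} gives $|\wt{\Pi_sv}-\bar\Pi_sw'|\le\frac12|\bar\Pi_sw'|$. So $z(\Pi_sv)$ is within a constant of one of the variables $\log|\bar\Pi_se_\chi w'|$, to which \eqref{conc-red} applies. In the opposite case, $z(\Pi_sv)\in[x,x+1]$ forces $3\Omega_s\ge R(v)-C$, where $R(v)=D(v)+|z(v)-x|$. By Lemma \ref{dyadic},
\[
\PP\big(z(\Pi_sv)\in[x,x+1]\big)\le\frac C{\sqrt s}+\frac{CU_s}{\sqrt s}\min\Big\{1,\frac s{R(v)^2}\Big\}.
\]
Let $\delta\in(0,\frac12)$ and $s=\lfloor\delta^2n\rfloor$. Apply this bound to the last $s$ steps of the walk. For large $n$,
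\[
\sqrt{n+1}\;\PP\big(z(\Pi_nv)\in[x,x+1]\big)\le\frac C\delta+\frac{CU_n}\delta\int_0^1\PP\big(R(\Pi_{n-s}v)\le\sqrt{s/a}\,\big)\,da .
\]
By Lemma \ref{corner}, uniformly in $v$ and $x$, the limit superior of the integral is at most
\begin{equation}\label{odelta}
\int_0^1\frac{2\delta}{\sqrt a}\;\omega\Big(\frac{2\delta}{\sqrt a}\Big)\,da=o(\delta)\qquad(\delta\to0).
\end{equation}
For a small fixed $\delta$ we thus get $U_n\le C_\delta+\frac12U_n$. Since $U_n$ is finite, the proposition follows.
\end{proof}

\subsection{The local limit theorem modulo \texorpdfstring{$V^<$}{the exceptional subspace}}

Fix $v\notin V^<$. Let $\mathcal C$ be the set of chains $\bc$ of length at most $d+1$ which end with a terminal type of $V$ and satisfy $v\notin(V^<)_\bc$. We use the notation $Z_\chi$, $Z$ of Section \ref{sec-BM} for this set.

Let $\chi$ be terminal and $E=(V^<)_\chi$. Then $E_\chi=E$, so every simple submodule of $V/E$ has type $\chi$. Also $E_\bc=(V^<)_\bc$ when $\bc$ ends with $\chi$. By Propositions \ref{FCLT} and \ref{macro}, jointly in law,
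\begin{equation}\label{CLT}
n^{-1/2}z_{(V^<)_\chi}(n,v)\longrightarrow Z_\chi(1),\qquad n^{-1/2}z(\Pi_nv)\longrightarrow Z .
\end{equation}
Here $Z_\chi=-\infty$ if no chain of $\mathcal C$ ends with $\chi$.

\begin{proposition}\label{quotient}
If $u$ is regular, the limit $p(u)=\lim_{\beta\downarrow0}\beta^{-1}\PP(u\le Z\le u+\beta)$ exists. Put $p(\pm\infty)=0$. If $u$ is regular or infinite and $x_n/\sqrt n\to u$, then for every norm on $V$ and every $\varphi\in C_c(\R)$,
\[
\sqrt n\;\EE\varphi\big(\log\|\wt{\Pi_nv}\|-x_n\big)\longrightarrow p(u)\int\varphi .
\]
\end{proposition}

\begin{proof}
For $u=\pm\infty$, use Lemma \ref{dyadic} and Proposition \ref{conc}. Let $u$ be regular, and put $I_n(x)=\sqrt n\,\EE\varphi(\log\|\wt{\Pi_nv}\|-x)$. Define
\[
D'(v')=z(v')-\log\dist\Big(\wt{v'},\ \bigcup_\chi(\wt W\cap V_\chi)\Big).
\]
We have $\log|e_\chi\wt{v'}|\le z_{(V^<)_\chi}(v')\le z(v')$. So, up to an additive constant, $D'(v')$ is at least the smaller of $D(v')$ and the difference between the two largest numbers $z_{(V^<)_\chi}(v')$ with $\chi$ terminal. By Lemma \ref{corner}, \eqref{CLT} and \eqref{regular},
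\begin{equation}\label{corner2}
\limsup_{n\to\infty}\PP\big(D'(\Pi_nv)+|z(\Pi_nv)-u\sqrt n|\le r\sqrt n\big)\le r\,\omega_u(r),
\end{equation}
where $\omega_u$ is bounded and tends to $0$ at $0$.

Let $s=\lfloor\delta^2n\rfloor$ and condition on $v'=\Pi_{n-s}v$. Write $\Pi$ for the product of the last $s$ steps, and put $R=D'(v')+|z(v')-u\sqrt{n-s}|$. Consider $x$ with $|x-u\sqrt n|\le\delta\sqrt n$, so that $|x-u\sqrt{n-s}|\le C\sqrt s$.

If $D'(v')\le s^{1/4}$, then Lemma \ref{dyadic} bounds the conditional expectation of $|\varphi(\log\|\wt{\Pi v'}\|-x)|$ by $Cs^{-1/2}\min\{1,s/R^2\}$.

If $D'(v')>s^{1/4}$, let $w$ be a nearest point to $\wt{v'}$ in $\bigcup_\chi(\wt W\cap V_\chi)$. For large $s$ we have $w\in\mathbb W$ and $\log|w|=z(v')+O(1)$. On the event $3\Omega_s(v',w)\le D'(v')$, the numbers $\log\|\wt{\Pi v'}\|$ and $\log\|\bar\Pi w\|$ differ by $o(1)$, by \eqref{compare}. Outside this event, if either number lies in $x+\supp\varphi$, then $4\Omega_s\ge R-C\sqrt s$. Use the uniform continuity of $\varphi$ and \eqref{conc-red} on the event, and Lemma \ref{dyadic} for $v'$ and for $w$ outside it. Conditionally on $v'$, we get
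\[
\sqrt s\;\EE\big|\varphi(\log\|\wt{\Pi v'}\|-x)-\varphi(\log\|\bar\Pi w\|-x)\big|\le o(1)+C\min\{1,s/R^2\}.
\]

As in \eqref{odelta}, the estimate \eqref{corner2} gives $\limsup_n\EE\min\{1,s/R^2\}=o(\delta)$. Now apply \eqref{slow-red} to $\bar\Pi w$, and let $n\to\infty$, then $\beta\to0$, then $\delta\to0$. We obtain
\[
\lim_{\beta\to0}\limsup_{n\to\infty}\ \sup\big\{|I_n(x)-I_n(x')|:\ |x-u\sqrt n|\le\beta\sqrt n,\ |x'-u\sqrt n|\le\beta\sqrt n\big\}=0 .
\]
By \eqref{CLT}, the mean of $I_n$ over $[u\sqrt n,(u+\beta)\sqrt n]$ tends to $\beta^{-1}\PP(u\le Z\le u+\beta)\int\varphi$. Hence
\[
\lim_{\beta\to0}\limsup_{n\to\infty}\Big|I_n(x_n)-\beta^{-1}\PP(u\le Z\le u+\beta)\int\varphi\Big|=0,
\]
which proves both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

We first prove a version for vectors.

\begin{theorem}\label{vector}
Assume \eqref{moment}, \textup{(A1)}, \textup{(A2)} and \textup{(A3$'$)}, with $\lambda_\mu=0$. Let $v\notin V^<$, let $\|\cdot\|$ be a norm on $V$ and let $\varphi\in C_c(\R)$. Then $\sqrt n\,\EE\varphi(\log\|\Pi_nv\|-x)$ is bounded in $n$ and $x$. If $x=x_n$ and $x_n/\sqrt n$ tends to a point $u$ which is regular or infinite, this quantity tends to $p(u)\int\varphi$.
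\end{theorem}

\begin{proof}
It is enough to treat Lipschitz functions $\varphi$, since the bound then allows uniform approximation. We may assume that $V^<\ne0$. Put $Y_m=\Pi_{n-m,n}\wt{\Pi_{n-m}v}$.

For fixed $m$, both conclusions hold with $Y_m$ in place of $\Pi_nv$. To see this, condition on $\Pi_{n-m,n}$ and apply Proposition \ref{quotient} to the norm $\|\Pi_{n-m,n}\cdot\|$. By Proposition \ref{conc}, the conditional expectation is at most $C\ell(\Pi_{n-m,n})/\sqrt n$, so dominated convergence applies.

Next we compare $Y_m$ with $Y_{2m}$, for $4m\le n$. Let $v'=\Pi_{n-2m}v$ and $\Omega=\Omega_{n-2m,n-m}+\Omega_{n-m,n}$. Both vectors are congruent to $\Pi_nv$ modulo $V^<$, so $\log|Y_m|$ and $\log|Y_{2m}|$ lie within $\Omega$ of $z(v')$. Their difference is the image under $\Pi_{n-m,n}$ of the component in $V^<$ of $\Pi_{n-2m,n-m}\wt{v'}$. Its norm is thus at most $e^{z(v')+\Omega-\alpha m}$. Therefore
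\[
\big|\varphi(\log\|Y_{2m}\|-x)-\varphi(\log\|Y_m\|-x)\big|\le C\big(e^{-\alpha m/2}+\one_{\{\Omega>\alpha m/4\}}\big)\one_{\{|z(v')-x|\le\Omega+C\}} .
\]
Split according to the unit interval containing $z(v')$. Use Proposition \ref{conc} for $z(v')$, and Lemma \ref{tail} conditionally on $v'$. The expectation of the right side is at most $C\epsilon_m/\sqrt n$, where
\[
\epsilon_m=me^{-\alpha m/2}+m^{-1}+m\,\EE\big[\ell(g_1)\one_{\{\ell(g_1)>cm\}}\big].
\]
By \eqref{moment}, the sum of $\epsilon_m$ over the powers of two is finite.

Finally, let $m$ be the power of two in $(n/4,n/2]$, and put $\Omega=\Omega_{0,n-m}+\Omega_{n-m,n}$. Then $|\Pi_nv-Y_m|\le Ce^{2\Omega-\alpha m}|Y_m|$, and $\PP(\Omega>\alpha m/4)\le C/n$. So replacing $Y_m$ by $\Pi_nv$ costs $O(1/n)$. Summing over the powers of two from a large fixed one up to $m$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
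Let $G$ act on $\End(V)\simeq V^d$ by left multiplication. This module inherits (A1), (A2) and (A3$'$) from $V$. We apply Theorem \ref{vector} to the identity matrix. The set $\mathcal C$ then consists of the chains $(\chi_1,\dots,\chi_m)$ of length at most $d^2+1$ for which $\chi_m$ is terminal and $e_{\chi_m}\cA\cdots\cA e_{\chi_1}\ne0$.

By approximation from above and below, we may take $\varphi=\one_{[a,b]}$. This gives the bound $O(n^{-1/2})$. The convergence holds along every sequence for which $x_n/\sqrt n$ tends to a regular or infinite point. By a diagonal argument, $p$ is continuous on the set of these points, and the convergence is uniform on its compact subsets in $[-\infty,\infty]$. The function $p$ is a bounded density of $Z$. Lemma \ref{ties} now gives \eqref{LLT}. It also gives \eqref{LLT} with $\ee=0$ when $p$ has a limit at $0$, and it shows that this limit exists when no two terminal $B_\chi$ are proportional.

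Conversely, suppose that \eqref{LLT} holds with $\ee=0$ for all intervals. The case $x=0$ shows, by monotonicity, that $\sqrt n\,\PP(\log\|\Pi_n\|\in[x,x+1])\to p(0)$ uniformly in $|x|\le1$. Hence $\sup_{|x|\le1}|p(x/\sqrt n)-p(0)|\to0$, and $p$ is continuous at $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An aperiodic type is not bounded. In case (3) there is a single dominant type and no resonance, and $Z=B_\chi(1)$. The assertion follows.

Suppose that $G$ is irreducible. Then $V$ is a semisimple $G^\circ$-module, so there is no resonance and $Z=\max_\chi B_\chi(1)$. The group $F$ permutes the types transitively. The $B_\chi$ thus have the same variance, and two of them are proportional only if they are opposite.

If no pair is opposite, then $0$ is regular. If one pair is, then every $B_\chi$ has an opposite. When there are more than two types, this gives $\PP(Z\le r)=O(r^2)$, and $0$ is regular again. When there are two, $Z=|B_\chi(1)|$ and $p$ has a jump at $0$. This proves (2).

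In case (1) the types are not conformal. By Proposition \ref{nonarith} they are aperiodic, and $0$ is not in the convex hull of the $B_\chi(1)$. So (2) applies without exception. Moreover, the span of the $B_\chi(1)$ contains a Gaussian variable $X$ which is positively correlated with each of them. Conditionally on the components orthogonal to $X$, the variable $Z$ is the image of $X$ under an increasing Lipschitz bijection of $\R$. By Fatou's lemma, $p$ is positive everywhere.
\end{proof}

\end{document}
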